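\documentclass[a4paper, leqno, 10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper, left=90pt, right=90pt, bottom=100pt, top=100pt]{geometry}
\usepackage{amsthm, amssymb, amsmath, mathrsfs}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
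\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Dscr}{\mathscr{D}}
\newcommand{\Oscr}{\mathscr{O}}
\newcommand{\Tscr}{\mathscr{T}}
\newcommand{\midp}{\mathbin{\#}}

\title[Newton strata and the Kodaira--Spencer map]{The geometry of Newton strata of PEL type via the Kodaira--Spencer map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hamacher's theorem on the dimension and the closure of Newton strata in Shimura varieties of PEL type with hyperspecial level at $p$. The difficult half of this theorem is the upper bound for the dimension. We obtain it by bounding the tangent space at the generic point of a component of a stratum. The bound comes from a flag in de Rham cohomology which is respected by the Kodaira--Spencer map and meets the Hodge filtration in dimensions bounded below by the Newton polygon. Rapoport--Zink spaces, central leaves, Igusa varieties and Ekedahl--Oort strata are not used.
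\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be any prime, $k=\overline{\FF}_p$, $W=W(k)$ and $\breve\QQ_p=W[1/p]$, with Frobenius $\sigma$. Let $\Dscr=(\mathsf B,{}^*,\mathsf V,\langle\,,\rangle,\mathsf{O_B},\Lambda,h)$ be a PEL datum which is unramified at $p$ in the sense of \cite[\S5]{Ko92} and whose group is connected. The $\mathsf{O_B}$-linear similitudes of the self-dual lattice $\Lambda$ then form a reductive group $G$ over $\ZZ_p$. We write $\Ascr_0$ for the fibre over $k$ of Kottwitz's moduli scheme, with sufficiently small level away from $p$.

The isocrystal of the abelian variety at a point $x\in\Ascr_0$ determines a $\sigma$-conjugacy class $b_x$ in $G(\breve\QQ_p)$. It belongs to the finite partially ordered set $B(G,\mu)$, where $\mu$ is the Hodge cocharacter. For $b\in B(G,\mu)$ the conditions $b_x=b$ and $b_x\le b$ define the Newton stratum $\Ascr_0^b$ and the closed subset $\Ascr_0^{\le b}$.

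\subsection{The main results}

Let $\rho$ be the half-sum of the positive absolute roots of $G$. Write $\nu(b)$ for the dominant Newton point of $b$, $J_b$ for its $\sigma$-centraliser, and $\defect(b)=\rank_{\QQ_p}G-\rank_{\QQ_p}J_b$. Our purpose is to give a new proof of the following result.

\begin{theorem}[{Hamacher \cite[Thm.~1.1]{Ha15}}] \label{thm main}
Let $b\in B(G,\mu)$.
\begin{enumerate}[\upshape(1)]
\item $\Ascr_0^{\le b}$ is equidimensional of dimension $\langle\rho,\mu+\nu(b)\rangle-\frac12\defect(b)$.
\item The closure of $\Ascr_0^b$ in $\Ascr_0$ is $\Ascr_0^{\le b}$.
\end{enumerate}
\end{theorem}

The new ingredient concerns a single Barsotti--Tate group over a field, without polarisation. Let $K$ be a finitely generated field extension of $k$, and let $X$ be a Barsotti--Tate group over $K$ of height $fn$ with an action of $W(\FF_{p^f})$. The value $H$ of its contravariant Dieudonn\'e crystal at $K$ carries a connection $\nabla$ and the Hodge filtration $\Fil$. Both respect the eigenspace decomposition $H=\bigoplus_{i\in\ZZ/f}H_i$, in which $\dim H_i=n$. Let $N(t)$ be the value at $ft$ of the convex Newton polygon of $X$.

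\begin{theorem} \label{thm flags}
There are complete flags $0=E_{i,0}\subset E_{i,1}\subset\dots\subset E_{i,n}=H_i$ such that for all $j$
\begin{enumerate}[\upshape(a)]
\item $\nabla_\partial(E_{i,j}\cap\Fil_i)\subset E_{i,j}+\Fil_i$ for all $i$ and all $\partial\in\Der_k(K)$,
\item $\sum_i\dim(E_{i,j}\cap\Fil_i)\ge N(j)$.
\end{enumerate}
\end{theorem}

We apply this to the function field of a component of $\Ascr_0^b$. By (a) the tangent vectors of the component satisfy certain linear equations, and by (b) there are enough of them. The defect appears because the left side of (b) is an integer. For instance, on the supersingular locus of the Siegel variety of genus $g$ we have $N(j)=j/2$. We find $\sum_{j=1}^g\lceil j/2\rceil$ independent equations, which leave the familiar dimension $\lfloor g^2/4\rfloor$.

\subsection{Earlier work}

The Siegel case of Theorem~\ref{thm main} is due to Oort \cite{Oo00,Oo01}, and the general dimension formula was conjectured by Chai \cite{Ch00}. Following a strategy of Viehmann \cite{Vi13}, Hamacher uses purity to reduce the theorem to an upper bound for $\dim\Ascr_0^b$. Most of \cite{Ha15} is devoted to that bound. Mantovan's almost product structure \cite{Ma05} splits it into a question on central leaves and one on Rapoport--Zink spaces. The first is answered through Ekedahl--Oort strata. The second needs a reduction to the superbasic case by counting points, followed by the combinatorics of EL-charts. The extensions to Hodge and abelian type \cite{Ha17,Zh,SZ} also rest on the dimensions of leaves and of Rapoport--Zink spaces.

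We keep Viehmann's reduction and replace the entire proof of the upper bound. In particular the dimension formula for Rapoport--Zink spaces \cite[Thm.~1.2]{Ha15} is neither used nor reproved here. Apart from the standard theory of the moduli scheme, of Dieudonn\'e crystals and of $\sigma$-conjugacy classes, we quote two results: Yang's form \cite{Ya11} of de Jong--Oort purity, and the non-emptiness of the basic stratum. Both are inputs of \cite{Ha15} as well. We do not need Chai's theorem on lengths of chains or Wedhorn's theorem on the density of the $\mu$-ordinary locus.

The flags of Theorem~\ref{thm flags} are cut out by a lattice whose Hodge polygon is close to the Newton polygon. We construct it by repeatedly taking midpoints. This device is borrowed from the work of Bochi \cite[\S4]{Bo18} and Bochi--Navas \cite{BN15} on real matrix cocycles. The formula for the midpoint of two lattices is taken from Serre \cite[\S1.1]{Se18}. Filtering a Dieudonn\'e module by a chain of lattices adapted to Frobenius is also the idea behind the semimodules of de Jong and Oort \cite{dJO00}. What we add is that such a filtration can be chosen horizontal for an arbitrary Newton polygon, and that it then gives the sharp bound for the Kodaira--Spencer map.

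\subsection{Overview}

Sections~\ref{sect shimura} and~\ref{sect group} fix notation and express the expected codimension as a number $\ell(b)$ of lattice points. In Section~\ref{sect newton} we reduce Theorem~\ref{thm main} to the inequality $\codim\Ascr_0^b\ge\ell(b)$. The results of these three sections are known. Theorem~\ref{thm flags} is proved in Section~\ref{sect lattices}, which can be read on its own, and the inequality is deduced in Section~\ref{sect tangent}.

\begin{notation}
Polygons are convex functions starting at the origin, so slopes are listed in increasing order. The codimension of a point of $\Ascr_0$ is that of its closure.
\end{notation}

\section{Shimura varieties of PEL type} \label{sect shimura}

\subsection{Decomposition of the Dieudonn\'e crystal}

Let $\DD$ be the contravariant Dieudonn\'e crystal of the universal abelian scheme, made into a left $\mathsf{O_B}$-module by means of the involution. Its value on $\Ascr_0$ is the first de Rham cohomology $H$, with Gauss--Manin connection $\nabla$ and Hodge filtration $\Fil$. At a geometric point over $x$ the Dieudonn\'e module with its additional structure is a scalar extension of $\Lambda$, and its Frobenius is $F=b_x\sigma$. We normalise $\mu$ to have weights $0$ and $1$, with $\Fil$ the weight one space of a conjugate of $\mu$. The other usual conventions differ by a duality or a Tate twist, which does not affect Theorem~\ref{thm main}. By \cite[Thms.~4.2 and 3.6]{RR96} we have $b_x\in B(G,\mu)$, and the sets $\Ascr_0^{\le b}$ are closed.

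Write $\mathsf{O_B}\otimes\ZZ_p=\prod_v\mathrm M_{m_v}(O_v)$ with $O_v=W(\FF_{p^{f_v}})$, omitting the factors which act trivially on $\Lambda$. Put $I_v=\Hom(O_v,W)$. A primitive idempotent $\epsilon_v$ of the $v$-th factor cuts out the Dieudonn\'e crystal $\epsilon_v\DD$ of a Barsotti--Tate group $X_v$ over $\Ascr_0$ with $O_v$-action, of height $f_vn_v$ say. We have eigenspace decompositions
\[
\epsilon_v\Lambda\otimes W=\bigoplus_{\tau\in I_v}\Lambda_\tau,\qquad
\epsilon_vH=\bigoplus_{\tau\in I_v}H_\tau,\qquad
\epsilon_v\Fil=\bigoplus_{\tau\in I_v}\Fil_\tau .
\]
Here $\Lambda_\tau$ and $H_\tau$ have rank $n_v$. Let $r_\tau$ be the rank of $\Fil_\tau$.

The involution acts on the indices $v$ and $\tau$. Morita equivalence turns the polarisation into perfect pairings between $H_\tau$ and $H_{\tau^*}$, under which $\Fil_{\tau^*}$ is the annihilator of $\Fil_\tau$. As $G$ is connected there are no orthogonal factors, so the pairing is alternating if $\tau^*=\tau$. From now on $v$ runs through a set of representatives modulo ${}^*$. Then $G^{\mathrm{der}}$ is a product over $v$ of Weil restrictions of the following unramified groups:
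\begin{enumerate}[leftmargin=4em]
\item[(AL)] $\mathrm{SL}_{n_v}$, if $v^*\ne v$;
\item[(AU)] $\mathrm{SU}_{n_v}$, if $v^*=v$ and ${}^*$ acts freely on $I_v$;
\item[(C)] $\mathrm{Sp}_{n_v}$, if $v^*=v$ and ${}^*$ acts trivially on $I_v$.
\end{enumerate}

\subsection{Deformation theory}

For a tangent vector $\partial$, the operator $\nabla_\partial$ induces a linear map $u(\partial)\colon\Fil\to H/\Fil\cong\Fil^\vee$. The scheme $\Ascr_0$ is smooth, and the Kodaira--Spencer map $\partial\mapsto u(\partial)$ identifies its tangent bundle with the bundle of symmetric $\mathsf{O_B}$-linear maps (\cite[\S5]{Ko92}, \cite[Prop.~2.3.5.2]{La13}). In terms of the components $u_\tau\colon\Fil_\tau\to H_\tau/\Fil_\tau$, symmetry says that $u_{\tau^*}$ is the transpose of $u_\tau$. Hence
\begin{equation} \label{eq KS}
T_{\Ascr_0}\cong\bigoplus_{\tau\bmod *}\Tscr_\tau,\qquad
\Tscr_\tau=\begin{cases}
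\Hom(\Fil_\tau,H_\tau/\Fil_\tau)&\text{if }\tau^*\ne\tau,\\
\{\text{symmetric maps }\Fil_\tau\to\Fil_\tau^\vee\}&\text{if }\tau^*=\tau.
\end{cases}
\end{equation}
In particular $\Ascr_0$ has pure dimension $\langle2\rho,\mu\rangle$.

\section{Group theoretic preliminaries} \label{sect group}

\subsection{Newton points and Newton polygons}

Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, and take $\mu$ dominant. Let $\Delta$ be the set of Galois orbits of simple roots. For $\alpha\in\Delta$ let $\omega_\alpha\in X^*(T^{\mathrm{ad}})_\QQ$ be the sum of the corresponding fundamental weights, so that $\rho=\sum_\alpha\omega_\alpha$. For $b\in B(G,\mu)$ we put
\[
c_\alpha(b)=\langle\omega_\alpha,\mu-\nu(b)\rangle .
\]
Let a bar denote the Galois average of a cocharacter. By definition of $B(G,\mu)$, the Kottwitz point of $b$ is the class of $\mu$ in the coinvariants $\pi_1(G)_\sigma$, and $\bar\mu-\nu(b)$ is a non-negative combination of simple coroots. This combination is Galois invariant, and $c_\alpha(b)$ is the sum of its coefficients over the orbit $\alpha$. Thus $c_\alpha(b)\ge0$, and
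\begin{equation} \label{eq order}
b'\le b\iff c_\alpha(b')\ge c_\alpha(b)\text{ for all }\alpha\in\Delta .
\end{equation}

To translate this into polygons, let $N_{v,b}\colon[0,n_v]\to\mathbb R$ be the Newton polygon of $(b\sigma)^{f_v}$ on $\Lambda_\tau[1/p]$, for any $\tau\in I_v$. So $N_{v,b_x}(t)$ is the value at $f_vt$ of the Newton polygon of $X_v$ at $x$. The Hodge polygons are
\[
P_\tau(j)=\max(0,j-n_v+r_\tau),\qquad P_v=\sum_{\tau\in I_v}P_\tau .
\]
Order the weights of $T$ on $\Lambda_\tau$ so that their values on dominant cocharacters increase, and let $\chi_{\tau,j}$ be minus the sum of the first $j$ of them. Then
\[
\Big\langle\sum_{\tau\in I_v}\chi_{\tau,j},\,\bar\mu-\nu(b)\Big\rangle=N_{v,b}(j)-P_v(j).
\]
The restrictions of the $\chi_{\tau,j}$ to $G^{\mathrm{der}}$, for $0<j<n_v$, are the fundamental weights. The Galois group acts on them through the index $\tau$, and the only coincidences among them are $\chi_{\tau,j}=\chi_{\tau^*,n_v-j}$. So $\Delta$ is the set of pairs $(v,j)$ with $0<j<n_v$ in case (AL) and $0<j\le n_v/2$ in cases (AU) and (C), and
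\begin{equation} \label{eq dictionary}
c_{(v,j)}(b)=\begin{cases}
\frac12\big(N_{v,b}(j)-P_v(j)\big)&\text{in case (AU) with }j=n_v/2,\\
N_{v,b}(j)-P_v(j)&\text{otherwise.}
\end{cases}
\end{equation}
The roots in the orbit $(v,j)$ are positive on $\nu(b)$ exactly when $N_{v,b}$ changes slope at $j$. We then say that $b$ \emph{breaks at} $(v,j)$. In cases (AU) and (C), both the function $N_{v,b}-P_v$ and the set of $j$ at which $N_{v,b}$ changes slope are invariant under $j\mapsto n_v-j$.

\subsection{Lattice points and the defect}

We define
\[
\Sigma(b)=\{(\alpha,m)\in\Delta\times\ZZ\mid 0\le m<c_\alpha(b)\},\qquad
\ell(b)=|\Sigma(b)|=\sum_{\alpha\in\Delta}\lceil c_\alpha(b)\rceil .
\]
The next proposition is known from work of Chai \cite{Ch00}, Kottwitz \cite{Ko06} and Hamacher \cite[\S3]{Ha15}; compare also \cite[\S4]{HaDL}. We include a proof.

\begin{proposition} \label{prop defect}
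Let $b\in B(G,\mu)$ and $\nu=\nu(b)$.
\begin{enumerate}[\upshape(1)]
\item If $b$ breaks at $\alpha$, then $c_\alpha(b)\in\ZZ$.
\item $\langle2\rho,\mu\rangle-\ell(b)=\langle\rho,\mu+\nu\rangle-\frac12\defect(b)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[\S6]{Ko85} we may represent $b$ by a basic element of the centraliser $M_\nu$ of $\nu$, with Newton point $\nu$. Let $M\subset M_\nu$ be a minimal standard Levi subgroup containing such a representative, again called $b$. Then $b$ is superbasic in $M$. Consequently its $\sigma$-centraliser $J^M_b$ in $M$ is anisotropic modulo the centre, and
\[
M^{\mathrm{ad}}\cong\prod_i\Res_{K_i/\QQ_p}\PGL_{h_i}
\]
with $K_i/\QQ_p$ unramified \cite[Lemma~3.1.1]{CKV}. Let $\Delta_M\subset\Delta$ consist of the orbits of simple roots of $M$, and let $A$ be the maximal split central torus of $M$. The centraliser of $A$ in $J_b$ is $J_b^M$. So $A$ is a maximal split torus of $J_b$, and
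\[
\defect(b)=|\Delta_M|=\sum_i(h_i-1).
\]

Choose $\lambda\in X_*(T)$ representing the Kottwitz point of $b$ in $\pi_1(M)_\sigma$. Since $\lambda$ and $\mu$ agree in $\pi_1(G)_\sigma$, we have
\[
c_\alpha(b)\equiv\langle\omega_\alpha,\bar\lambda-\nu\rangle\pmod\ZZ .
\]
The Newton and Kottwitz points for $M$ agree in $\pi_1(M)_\sigma\otimes\QQ$, so $\bar\lambda-\nu$ is a rational combination of coroots of $M$. Hence $c_\alpha(b)\in\ZZ$ for $\alpha\notin\Delta_M$, which implies (1).

For $\alpha\in\Delta_M$ we may, for the same reason, replace $\omega_\alpha$ in the congruence by its analogue for $M^{\mathrm{ad}}$, which vanishes on $\nu$. Let $m_i\in\ZZ/h_i$ be the sum of all coordinates of $\lambda$ in the $i$-th factor. The $h_i-1$ numbers $c_\alpha(b)$ belonging to this factor are then congruent to $-jm_i/h_i$, for $0<j<h_i$. The corresponding factor of $(J^M_b)^{\mathrm{ad}}$ comes from a central simple algebra of degree $h_i$ and invariant $\pm m_i/h_i$. As it is anisotropic, $m_i$ is prime to $h_i$. Therefore
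\[
\ell(b)-\langle\rho,\mu-\nu\rangle=\sum_{\alpha}\big(\lceil c_\alpha(b)\rceil-c_\alpha(b)\big)=\sum_i\sum_{j=1}^{h_i-1}\frac j{h_i}=\frac12\defect(b).\qedhere
\]
\end{proof}

\begin{corollary} \label{cor break}
Let $b,b'\in B(G,\mu)$.
\begin{enumerate}[\upshape(1)]
\item If $b'\not\le b$, then $b'$ breaks at some $\alpha$ with $(\alpha,c_\alpha(b'))\in\Sigma(b)\setminus\Sigma(b')$.
\item If $b'<b$, then $\Sigma(b')\supsetneq\Sigma(b)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By \eqref{eq order} and \eqref{eq dictionary} there is a $v$ for which $N_{v,b'}\ge N_{v,b}$ fails. The two polygons have the same end points and $N_{v,b}$ is convex. So $N_{v,b'}(j)<N_{v,b}(j)$ at some $j$ where $N_{v,b'}$ changes slope. By symmetry we may assume $\alpha=(v,j)\in\Delta$. Now $c_\alpha(b')$ is an integer with $0\le c_\alpha(b')<c_\alpha(b)$.

(2) The inclusion follows from \eqref{eq order}. It is strict by (1) with $b$ and $b'$ interchanged.
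\end{proof}

\section{The Newton stratification} \label{sect newton}

\subsection{Purity}

We use the purity theorem in the following form.

\begin{theorem}[{Yang \cite[Thm.~1.1]{Ya11}}] \label{thm purity}
Consider a Barsotti--Tate group over a noetherian local $\FF_p$-algebra of dimension at least $2$. A common break point of its Newton polygons at all non-closed points is also a break point of its Newton polygon at the closed point.
\end{theorem}

The next proof is Viehmann's argument (\cite{Vi13}, \cite[Lemma~5.12]{Vi15}), with lattice points in place of chains of Newton points.

\begin{proposition} \label{prop purity}
If $z$ is the generic point of an irreducible component of $\Ascr_0^{\le b}$, then $\codim z\le\ell(b)$.
\end{proposition}

\begin{proof}
Let $S=\Spec\Oscr_{\Ascr_0,z}$. We claim that every $y\in S\setminus\{z\}$ has a specialisation $y'\in S$ with
\[
\codim y'=\codim y+1,\qquad\Sigma(b_{y'})\cap\Sigma(b)\supsetneq\Sigma(b_y)\cap\Sigma(b).
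\]
Starting at the generic point of $S$, we then reach $z$ in $\codim z$ steps. Each step gains an element of $\Sigma(b)$, so the proposition follows.

As $y\ne z$, we have $b_y\not\le b$. By Corollary~\ref{cor break}, $b_y$ breaks at some $\alpha=(v,j)$ such that $(\alpha,m)\in\Sigma(b)\setminus\Sigma(b_y)$ for $m=c_\alpha(b_y)$. Let $Y$ be the closure of $y$ in $S$. The set of $x\in Y$ with $c_\alpha(b_x)>m$ contains $z$ but not $y$. Choose $y'$ in this set with minimal codimension. Then $\Sigma(b_{y'})$ contains both $\Sigma(b_y)$ and $(\alpha,m)$.

Let $x$ be a non-closed point of $\Spec\Oscr_{Y,y'}$. The polygon $N_{v,b_x}$ lies on or above $N_{v,b_y}$, and by the choice of $y'$ it has the same value at $j$. By convexity it changes slope there too. So the Newton polygons of $X_v$ at all such $x$ have a common break point, which does not lie on the polygon at $y'$. Theorem~\ref{thm purity} gives $\dim\Oscr_{Y,y'}=1$, as claimed.
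\end{proof}

\subsection{Reduction to an estimate}

The rest of the paper proves the opposite inequality.

\begin{proposition} \label{prop estimate}
Every point $z\in\Ascr_0$ satisfies $\codim z\ge\ell(b_z)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm main}, assuming Proposition~\ref{prop estimate}]
The set $\Ascr_0^{\le b}$ contains the basic stratum, which is non-empty (\cite[3.1.8]{Fa04}; see also \cite[Thm.~1.6]{VW13}). Let $z$ be the generic point of any of its irreducible components. Then $b_z\le b$ and
\[
\ell(b_z)\le\codim z\le\ell(b).
\]
By Corollary~\ref{cor break}~(2) this forces $b_z=b$ and $\codim z=\ell(b)$. The first equality shows that $\Ascr_0^b$ is dense in $\Ascr_0^{\le b}$. The second is the dimension formula, by Proposition~\ref{prop defect}~(2).
\end{proof}

\section{Horizontal lattices} \label{sect lattices}

\subsection{Notation and conventions}

Let $K$, $X$ and $N$ be as in Theorem~\ref{thm flags}. Choose a Cohen ring $C\supset W$ of $K$ and a lift $\sigma$ of Frobenius to $C$. The module $\Omega$ of continuous differentials of $C$ over $W$ is finite free, with $\Omega/p\Omega=\Omega_{K/k}$. Evaluating the Dieudonn\'e crystal of $X$ at $C$ gives a free module $D$ with $D/pD=H$, a connection $\nabla\colon D\to D\otimes\Omega$ and a $\sigma$-linear map $F\colon D\to D$. Write $F^\sharp\colon\sigma^*D\to D$ for the linearisation of $F$. We need three standard facts (see \cite[\S2]{dJ95}):
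\begin{enumerate}[(D1)]
\item $\nabla\circ F=(F\otimes d\sigma)\circ\nabla$;
\item there is a linear map $V\colon D\to\sigma^*D$ with $VF^\sharp=p$;
\item the kernel of $F^\sharp\bmod p$ is $\sigma^*\Fil$.
\end{enumerate}
The eigenspaces $D_i$ of $W(\FF_{p^f})$ are stable under $\nabla$. We number them so that $F(D_i)\subset D_{i+1}$. Then $N$ is the Newton polygon of $\Phi=F^f$ on $D_0$.

In order to halve valuations we extend scalars to
\[
O=C\otimes_{\ZZ_p}\ZZ_p[p^{1/2},p^{1/4},\dots],
\]
without changing the names of the modules. The maps $\sigma$, $F$ and $\nabla$ are extended linearly over the second factor. The ring $O$ is a valuation ring with residue field $K$, and contains elements $p^t$ for $0\le t\in\ZZ[1/2]$. A \emph{lattice} in a finite dimensional $O[1/p]$-vector space is the $O$-span of a basis.

Call a lattice $L\subset D_i[1/p]$ \emph{horizontal} if $\nabla L\subset L\otimes\Omega$. Multiples $p^tL$, sums and intersections of horizontal lattices are horizontal. We write $FL$ for the lattice spanned by $F(L)$. By (D1) it is horizontal if $L$ is.

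\subsection{Midpoints of lattices}

Let $L,L'$ be lattices in the same space. By the elementary divisor theorem there is a basis $e_1,\dots,e_n$ of $L$ such that $p^{a_1}e_1,\dots,p^{a_n}e_n$ is a basis of $L'$, with $a_1\le\dots\le a_n$. We define
\begin{align}
\delta_j(L,L')&=a_1+\dots+a_j=\max\{t\mid\wedge^jL'\subset p^t\wedge^jL\},\label{eq delta}\\
L\midp L'&=\bigoplus_lO\,p^{a_l/2}e_l=\sum_{t\in\ZZ[1/2]}\big(p^tL\cap p^{-t}L'\big).\label{eq mid}
\end{align}
The last equality holds because the minimum over $t$ of $\max(t,a_l-t)$ is $a_l/2$. From \eqref{eq delta} we get
\begin{equation} \label{eq triangle}
\delta_j(L,L'')\ge\delta_j(L,L')+\delta_j(L',L'').
\end{equation}
The first expression in \eqref{eq mid} shows that the midpoint commutes with $F$ and with exterior powers, and that $L\midp p^tL'=p^{t/2}(L\midp L')$. The second shows that it is symmetric, that it preserves inclusions, and that the midpoint of two horizontal lattices is horizontal.

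\begin{lemma} \label{lem lattice}
There is a horizontal lattice $L\subset D_0[1/p]$ with $\delta_j(L,\Phi L)>\lceil N(j)\rceil-1$ for all $j$.
\end{lemma}

\begin{proof}
Let $L$ be any horizontal lattice and $m\ge1$. Then $L'=L\midp\Phi^mL$ is horizontal. With $t=\delta_j(L,\Phi^{2m}L)$ we have
\[
\wedge^j\Phi^mL'=(\wedge^j\Phi^mL)\midp(\wedge^j\Phi^{2m}L)\subset(\wedge^j\Phi^mL)\midp(p^t\wedge^jL)=p^{t/2}\wedge^jL'.
\]
In other words, $\delta_j(L',\Phi^mL')\ge\frac12\delta_j(L,\Phi^{2m}L)$ for all $j$. Start with $D_0$ and apply this for $m=2^{s-1},\dots,2,1$ in turn. The result is a horizontal lattice $L$ with
\[
\delta_j(L,\Phi L)\ge2^{-s}\,\delta_j(D_0,\Phi^{2^s}D_0)\qquad\text{for all }j.
\]
The function $j\mapsto\delta_j(D_0,\Phi^mD_0)$ is the Hodge polygon of $\Phi^m$, and it can be computed over $W(\overline K)$. After division by $m$ it tends to the Newton polygon of $\Phi$, by the Dieudonn\'e--Manin classification \cite[\S1.4]{Ka79}. So the right side tends to $N(j)$, and any large $s$ will do.
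\end{proof}

\subsection{Construction of the flags}

\begin{proof}[Proof of Theorem~\ref{thm flags}]
Take $L$ as in Lemma~\ref{lem lattice}. For $0\le i\le f$ put $L_i=F^iL$. This is a horizontal lattice in $D_i[1/p]$, where $D_f=D_0$. Fix $i<f$ and choose a basis $e_1,\dots,e_n$ of $D_i$ such that the $p^{a_l}e_l$ form a basis of $L_i$, with $a_1\le\dots\le a_n$. Let $\bar e_l$ be the image of $e_l$ in $H_i$.

Let $U_t$ be the span of the $\bar e_l$ with $a_l\le t$, and define $U_{<t}$ likewise. Then $U_t$ is the image of the horizontal lattice $D_i\cap p^{-t}L_i$. Hence all $U_t$ and $U_{<t}$ are stable under $\nabla$. The $e_l$ with a given exponent $a_l=t$ may be replaced by any other basis of their span. We use this freedom to arrange, for every $t$, that the image of $U_t\cap\Fil_i$ in $U_t/U_{<t}$ is spanned by a final segment of these vectors. Now define
\[
E_{i,j}=K\bar e_1+\dots+K\bar e_j,\qquad d_i(j)=\dim(E_{i,j}\cap\Fil_i).
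\]

(a) Let $j\ge1$ and $t=a_j$, so that $U_{<t}\subset E_{i,j}\subset U_t$. In $U_t/U_{<t}$ the images of $E_{i,j}$ and of $U_t\cap\Fil_i$ are spanned by an initial and a final segment of the same basis. So either they meet in zero or they span the whole space. In the first case $E_{i,j}\cap\Fil_i\subset U_{<t}\subset E_{i,j}$. In the second case $E_{i,j}\subset U_t\subset E_{i,j}+\Fil_i$. Either way a $\nabla$-stable subspace lies between $E_{i,j}\cap\Fil_i$ and $E_{i,j}+\Fil_i$, which proves (a).

(b) Let $Q$ be the $n\times j$ matrix expressing $Fe_1,\dots,Fe_j$ in a basis of $D_{i+1}$. By (D2) there is a matrix $Q'$ over $O$ with $Q'Q=p\cdot1_j$, so all elementary divisors of $Q$ divide $p$. By (D3) the reduction of $Q$ to $K$ has rank $j-d_i(j)$, so this many elementary divisors are units. Hence $Fe_1\wedge\dots\wedge Fe_j$ is not divisible in $\wedge^jD_{i+1}$ by $p^t$ for any $t>d_i(j)$. Its product with $p^{a_1+\dots+a_j}$ lies in $\wedge^jL_{i+1}$, and therefore
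\[
\delta_j(D_{i+1},L_{i+1})\le\delta_j(D_i,L_i)+d_i(j).
\]
Summing over $i$ and using \eqref{eq triangle}, we obtain
\[
\sum_{i=0}^{f-1}d_i(j)\ \ge\ \delta_j(D_0,\Phi L)-\delta_j(D_0,L)\ \ge\ \delta_j(L,\Phi L)\ >\ \lceil N(j)\rceil-1.
\]
The left side is an integer, so (b) follows.
\end{proof}

\section{Calculation of the codimension} \label{sect tangent}

\subsection{Counting linear equations}

Let $H$ be a $K$-vector space of dimension $n$ with a subspace $\Fil$ of dimension $r$ and a complete flag $E_\bullet$. Put $d(j)=\dim(E_j\cap\Fil)$ and $P(j)=\max(0,j-n+r)$. We say that a linear map $u\colon\Fil\to H/\Fil$ \emph{respects the flag} if $u(E_j\cap\Fil)\subset(E_j+\Fil)/\Fil$ for all $j$. Part (1) below is the usual count for a Schubert cell. In part (2) the flag need not be self-dual.

\begin{lemma} \label{lem count}
\begin{enumerate}[\upshape(1)]
\item In $\Hom(\Fil,H/\Fil)$, the maps respecting the flag form a subspace of codimension at least $\sum_{j=1}^{n-1}(d(j)-P(j))$.
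\item Suppose that an isomorphism $H/\Fil\cong\Fil^\vee$ is given. In the space of symmetric maps, those respecting the flag form a subspace of codimension at least $\sum_{j=1}^{n/2}(d(j)-P(j))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le s\le r$ let $j_s$ be the least $j$ with $d(j)=s$. Choose a basis $x_1,\dots,x_r$ of $\Fil$ with $x_s\in E_{j_s}$. The annihilator $Y_s\subset(H/\Fil)^\vee$ of the image of $E_{j_s}$ has dimension $n-r+s-j_s$. For $y\in Y_s$, the linear form $u\mapsto y(u(x_s))$ vanishes on the maps respecting the flag. We bound the span of these forms from below.

(1) In the dual space $\Fil\otimes(H/\Fil)^\vee$ they span $\bigoplus_sx_s\otimes Y_s$. Its dimension is the number of pairs $(j,s)$ with $j_s\le j<n-r+s$. This condition is equivalent to $P(j)<s\le d(j)$.

(2) Here $n=2r$ and $Y_s\subset\Fil$. In every characteristic the dual of the space of symmetric maps is $\Sym^2\Fil$, the degree two part of $K[x_1,\dots,x_r]$. Our forms span $\sum_sx_sY_s$. Modulo the ideal $(x_1,\dots,x_{s-1})$ the first $s-1$ summands vanish, while the image of $x_sY_s$ has dimension at least $\dim Y_s-(s-1)=r+1-j_s$. So the span has dimension at least
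\[
\sum_s\max(0,r+1-j_s)=\big|\{(j,s)\mid j_s\le j\le r\}\big|=\sum_{j=1}^rd(j).
\]
Finally, $P(j)=0$ for $j\le r$.
\end{proof}

\subsection{The tangent space of a Newton stratum}

\begin{proof}[Proof of Proposition~\ref{prop estimate}]
Let $b=b_z$ and let $K$ be the residue field of $z$. Since $k$ is perfect, the subspace $\Der_k(K)$ of $T_{\Ascr_0}\otimes K$ has dimension $\operatorname{trdeg}_kK$, so its codimension is $\codim z$. Let $\gamma_\tau$ be the codimension of its image in $\Tscr_\tau\otimes K$ under $\partial\mapsto u_\tau(\partial)$. Then $\gamma_{\tau^*}=\gamma_\tau$, and \eqref{eq KS} gives
\[
\codim z\ge\sum_{\tau\bmod*}\gamma_\tau=\sum_v\gamma_v .
\]
Here the integer $\gamma_v$ is $\sum_{\tau\in I_v}\gamma_\tau$ in cases (AL) and (C), and half of this sum in case (AU). It suffices to show for every $v$ that
\begin{equation} \label{eq goal}
\gamma_v\ge\sum_{j\,:\,(v,j)\in\Delta}\lceil c_{(v,j)}(b)\rceil .
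\end{equation}

Apply Theorem~\ref{thm flags} to the fibre of $X_v$ at $z$. We obtain a flag $E_{\tau,\bullet}$ in $H_\tau\otimes K$ for each $\tau\in I_v$, which by (a) is respected by every $u_\tau(\partial)$. Let $d_\tau(j)$ be the dimension of the intersection of $E_{\tau,j}$ with the Hodge filtration. By (b),
\[
\sum_{\tau\in I_v}\big(d_\tau(j)-P_\tau(j)\big)\ge g_j:=\lceil N_{v,b}(j)-P_v(j)\rceil .
\]
Write $n=n_v$, and sum the bounds of Lemma~\ref{lem count} over $\tau\in I_v$. In case (AL) we get $\gamma_v\ge\sum_{0<j<n}g_j$, and in case (C) we get $\gamma_v\ge\sum_{0<j\le n/2}g_j$. By \eqref{eq dictionary}, this is \eqref{eq goal} in both cases. In case (AU) we have $g_j=g_{n-j}$, so
\[
\gamma_v\ge\frac12\sum_{0<j<n}g_j=\sum_{0<j<n/2}g_j+\frac12g_{n/2},
\]
where the last term is absent for odd $n$. As $\gamma_v$ is an integer, this term may be rounded up. By \eqref{eq dictionary} we have $\lceil g_{n/2}/2\rceil=\lceil c_{(v,n/2)}(b)\rceil$, which gives \eqref{eq goal} again.
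\end{proof}

This completes the proof of Theorem~\ref{thm main}.

\begin{thebibliography}{99}

\bibitem{Bo18} J.~Bochi, \emph{Ergodic optimization of Birkhoff averages and Lyapunov exponents}, Proceedings of the International Congress of Mathematicians (Rio de Janeiro, 2018); arXiv:1712.01612.

\bibitem{BN15} J.~Bochi and A.~Navas, \emph{A geometric path from zero Lyapunov exponents to rotation cocycles}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 374--402.

\bibitem{Ch00} C.-L.~Chai, \emph{Newton polygons as lattice points}, Amer. J. Math. \textbf{122} (2000), 967--990.

\bibitem{CKV} M.~Chen, M.~Kisin and E.~Viehmann, \emph{Connected components of affine Deligne--Lusztig varieties in mixed characteristic}, Compos. Math. \textbf{151} (2015), 1697--1762.

\bibitem{Fa04} L.~Fargues, \emph{Cohomologie des espaces de modules de groupes $p$-divisibles et correspondances de Langlands locales}, Ast\'erisque \textbf{291} (2004), 1--199.

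\bibitem{Ha15} P.~Hamacher, \emph{The geometry of Newton strata in the reduction modulo $p$ of Shimura varieties of PEL type}, Duke Math. J. \textbf{164} (2015), 2809--2895; arXiv:1312.0490.

\bibitem{HaDL} P.~Hamacher, \emph{The dimension of affine Deligne--Lusztig varieties in the affine Grassmannian of unramified groups}, arXiv:1312.0486.

\bibitem{Ha17} P.~Hamacher, \emph{The almost product structure of Newton strata in the deformation space of a Barsotti--Tate group with crystalline Tate tensors}, Math. Z. \textbf{287} (2017), 1255--1277.

\bibitem{dJ95} A.~J.~de Jong, \emph{Crystalline Dieudonn\'e module theory via formal and rigid geometry}, Publ. Math. IH\'ES \textbf{82} (1995), 5--96.

\bibitem{dJO00} A.~J.~de Jong and F.~Oort, \emph{Purity of the stratification by Newton polygons}, J. Amer. Math. Soc. \textbf{13} (2000), 209--241.

\bibitem{Ka79} N.~M.~Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque \textbf{63} (1979), 113--163.

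\bibitem{Ko85} R.~E.~Kottwitz, \emph{Isocrystals with additional structure}, Compositio Math. \textbf{56} (1985), 201--220.

\bibitem{Ko92} R.~E.~Kottwitz, \emph{Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc. \textbf{5} (1992), 373--444.

\bibitem{Ko06} R.~E.~Kottwitz, \emph{Dimensions of Newton strata in the adjoint quotient of reductive groups}, Pure Appl. Math. Q. \textbf{2} (2006), 817--836.

\bibitem{La13} K.-W.~Lan, \emph{Arithmetic compactifications of PEL-type Shimura varieties}, London Math. Soc. Monographs \textbf{36}, Princeton University Press, 2013.

\bibitem{Ma05} E.~Mantovan, \emph{On the cohomology of certain PEL-type Shimura varieties}, Duke Math. J. \textbf{129} (2005), 573--610.

\bibitem{Oo00} F.~Oort, \emph{Newton polygons and formal groups: conjectures by Manin and Grothendieck}, Ann. of Math. \textbf{152} (2000), 183--206.

\bibitem{Oo01} F.~Oort, \emph{Newton polygon strata in the moduli space of abelian varieties}, Moduli of abelian varieties, Progr. Math. \textbf{195}, Birkh\"auser, 2001, 417--440.

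\bibitem{RR96} M.~Rapoport and M.~Richartz, \emph{On the classification and specialization of $F$-isocrystals with additional structure}, Compositio Math. \textbf{103} (1996), 153--181.

\bibitem{Se18} J.-P.~Serre, \emph{On the mod $p$ reduction of orthogonal representations}, Lie groups, geometry, and representation theory, Progr. Math. \textbf{326}, Birkh\"auser, 2018; arXiv:1708.00046.

\bibitem{SZ} X.~Shen and C.~Zhang, \emph{Stratifications in good reductions of Shimura varieties of abelian type}, arXiv:1707.00439.

\bibitem{Vi13} E.~Viehmann, \emph{Newton strata in the loop group of a reductive group}, Amer. J. Math. \textbf{135} (2013), 499--518.

\bibitem{Vi15} E.~Viehmann, \emph{On the geometry of the Newton stratification}, arXiv:1511.03156.

\bibitem{VW13} E.~Viehmann and T.~Wedhorn, \emph{Ekedahl--Oort and Newton strata for Shimura varieties of PEL type}, Math. Ann. \textbf{356} (2013), 1493--1550.

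\bibitem{Ya11} Y.~Yang, \emph{An improvement of de Jong--Oort's purity theorem}, M\"unster J. Math. \textbf{4} (2011), 129--140; arXiv:1004.3090.

\bibitem{Zh} C.~Zhang, \emph{Stratifications and foliations for good reductions of Shimura varieties of Hodge type}, arXiv:1512.08102.

\end{thebibliography}

\end{document}
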